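\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact hysteresis loops of the Ising-like dipole-dipole model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero temperature hysteresis of the three-dimensional Ising
model with untruncated dipolar interaction and zero or weak exchange $J$,
when the most unstable spin is flipped first. For a simple cubic slab of
any thickness $L\ge2$ and lateral period $2^K\ge16$ we prove that columns
reverse completely, one at a time, and without back flips. For every field
history the magnetization equals that of an explicit Preisach model. In the
thermodynamic limit the branches are devil's staircases and the loop area is
$8\zeta(3)+4J$. For a periodic cell in the bulk of a spherical sample the
area is exactly twice as large.
\end{abstract}
\maketitle

\section{INTRODUCTION}

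The Preisach model \cite{preis} represents a hysteretic material by
independent switches whose distribution is fitted to measurements. Deriving
such a description from interacting spins is much harder. Exact loops are
known for the random field Ising model in mean field theory and on the Bethe
lattice \cite{sethna,dss,review}. These solutions use the order preserving
character of ferromagnetic dynamics, which the dipolar interaction destroys.

Szab\'o and K\'ad\'ar \cite{SK} simulated Ising dipoles on a simple cubic
lattice inside spheres of up to $15\,203$ sites. They found hysteresis,
metastable states made almost entirely of uniform columns, less than 1\% of
back flips, and an outward shift of the branches when a flipping threshold
is imposed. They left open the internal loops, the role of the shape, and
the relation to the Preisach model. Later work on dipolar lattices includes
further simulations \cite{magni,dmn} and rigorous results on equilibrium
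\cite{jiang}, but we know of no exact hysteresis loop in three dimensions.

The closest analytic result is due to Fraerman and Sapozhnikov \cite{FS}.
They obtained a self-similar staircase for a one-dimensional array of
bistable particles with a prescribed coercivity and power law interaction.
In a mathematical setting, Pausinger \cite{paus} proved that greedy energy
minimization on a circle follows binary counting. We take over this idea of
successive halving. The planar patterns it produces are those of Bayer's
ordered dither \cite{bayer}, and the construction of dither patterns by
filling the largest void goes back to Ulichney \cite{uli}.

In this paper the hysteresis of the Hamiltonian of Ref.~\cite{SK} is solved
at the level of single spins. The columns are not assumed to be rigid or
bistable: these properties, and the coercivity, are derived. It will be
shown that the four observations listed above become exact, and that all
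internal loops follow from a Preisach model without adjustable parameters.
Our setting differs from the simulations in two respects. The most unstable
spin is flipped instead of a random one, and the open sphere is replaced by
a slab with two free faces or by a periodic cell inside a sphere.

\section{THE MODEL}

We use the dimensionless units of Ref.~\cite{SK}. Spins $\sigma=\pm1$ occupy
the sites ${\bf r}=(y,z)$, where $y\in T=\mathbb Z^2/n\mathbb Z^2$ labels a
column and $z=1,\dots,L$. Unless stated otherwise, $L\ge2$, $n=2^K\ge16$ and
$M=2K$. The Hamiltonian is
\begin{equation}
H=-J\sum_{\langle{\bf r},{\bf r}'\rangle}\sigma({\bf r})\sigma({\bf r}')
-h\sum_{\bf r}\sigma({\bf r})
+\frac12\sum_{{\bf r}\ne{\bf r}'}V_n({\bf r}-{\bf r}')
\sigma({\bf r})\sigma({\bf r}'),
\end{equation}
where
\begin{equation}
V(\rho,k)=\frac{\rho^2-2k^2}{(\rho^2+k^2)^{5/2}},\qquad
V_n(y,k)=\sum_{\rho\in y+n\mathbb Z^2}V(\rho,k).
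\end{equation}
The local field and the driving force are
\begin{equation}
\phi({\bf r})=h+J\sum_{{\bf r}'\sim{\bf r}}\sigma({\bf r}')
-\sum_{{\bf r}'\ne{\bf r}}V_n({\bf r}-{\bf r}')\sigma({\bf r}'),\qquad
F({\bf r})=-\sigma({\bf r})\phi({\bf r}).
\end{equation}
A flip at ${\bf r}$ lowers $H$ by $2F({\bf r})$. The magnetization per spin
is denoted by $m$.

Identify $\mathbb Z^2$ with the Gaussian integers and put
\begin{equation}
\Lambda_j=(1+i)^j\,\mathbb Z^2,\qquad D_j=\Lambda_{j-1}\setminus\Lambda_j .
\end{equation}
Thus $\Lambda_j$ is a square lattice of spacing $2^{j/2}$, $D_j$ is the set
of centers of its squares, and $\Lambda_M=n\mathbb Z^2$. For $k>0$ the
planar Fourier transform of $V$ is $-2\pi|q|e^{-|q|k}$. By Poisson
summation, the sum of $-V(\rho,k)$ over a square lattice of spacing $d$ is
therefore $d^{-3}a(k/d)$, where
\begin{equation}
a(z)=4\pi^2\sum_{l\in\mathbb Z^2}|l|\,e^{-2\pi|l|z}
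\label{eq:a}
\end{equation}
is positive and strictly decreasing. Let $a_j(k)=2^{-3j/2}a(2^{-j/2}k)$ and
$v_j(k)=\sum_{\rho\in D_j}V(\rho,k)$. Then
\begin{equation}
v_j(k)=a_j(k)-a_{j-1}(k)\quad(k\ge1),\qquad
v_j(0)=(2^{3/2}-1)\,2^{-3j/2}Z,
\label{eq:v}
\end{equation}
with $Z=\sum_{\rho\ne0}|\rho|^{-3}=9.03362$. The solution will be expressed
through
\begin{equation}
\gamma_j=\sum_{k=0}^{L-1}v_j(k),\qquad g_j=\gamma_j-4J\delta_{j1},\qquad
c=J+\sum_{k=1}^{L-1}a_M(k).
\label{eq:const}
\end{equation}
Note that $a_M(1)=-V_n(0,1)\ge2-Z/n^3>1.99$. We assume
\begin{equation}
0\le J<J_*=(\gamma_1-2\gamma_2)/4 .
\label{eq:J}
\end{equation}

Our inequalities rest on two Gaussian representations. Since $1/r$ is
harmonic, $V=-\partial_k^2(1/r)=\Delta_\rho(1/r)$, and so
\begin{equation}
V(\rho,k)=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}(1-2tk^2)e^{-t(\rho^2+k^2)}dt
=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-tk^2}\Delta_\rho e^{-t\rho^2}dt .
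\label{eq:gauss}
\end{equation}
In both forms the integral of the absolute value is $O(r^{-3})$, so planar
lattice sums may be taken under the integral. The function
$\Theta_j(\rho)=\sum_{\lambda\in\Lambda_j}e^{-t(\rho-\lambda)^2}$ is a
product of two one-dimensional theta functions. By Jacobi's product formula
each of them is a positive multiple of
$\prod_{p\ge1}[1+2q^{2p-1}\cos(2\pi\xi/d)+q^{4p-2}]$, where $0<q<1$,
$d=2^{j/2}$, and $\xi$ is the coordinate along a lattice axis. Hence
\emph{$\Theta_j$ attains its minimum over the plane exactly on $D_j$.}

\medskip\noindent
{\bf Lemma 1.} {\it (a) $v_j(k)$ is nonnegative and nonincreasing for
$k\ge0$. (b) If $I$ is an interval of integers containing $0$, then
$\alpha_I(t)=\sum_{k\in I}(1-2tk^2)e^{-tk^2}>0$. If $0$ is an end point of
$I$, then $\alpha_I>1/2$.}

\medskip
\emph{Proof.} At a minimum $\Delta\Theta_j\ge0$, so (a) follows from the
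second form in Eq.~(\ref{eq:gauss}). For (b), Poisson summation gives
$\alpha_{\mathbb Z}=2\pi^{5/2}t^{-3/2}\sum_{l\in\mathbb Z}l^2e^{-\pi^2l^2/t}>0$.
The sums over $0\le k\le p$ start at 1, first increase and then decrease
with $p$, and tend to $(1+\alpha_{\mathbb Z})/2$. Thus they exceed $1/2$. A
two-sided sum equals two such sums minus 1. $\square$

\medskip
The coupling per site between infinite columns is
$U(\rho)=\sum_kV(\rho,k)=16\pi^2\sum_{l\ge1}l^2K_0(2\pi l|\rho|)$. Because
$V=\partial_k[k(\rho^2+k^2)^{-3/2}]$, we have
\[
\sum_{k=0}^{L-1}V(\rho,k)=\frac{|\rho|^{-3}+U(\rho)}2
+\frac{L+O(1)}{(\rho^2+L^2)^{3/2}} .
\]
The sum of the last term over $D_j$ is a Riemann sum as $L\to\infty$. With
$U_j=\sum_{\rho\in D_j}U(\rho)$ this yields
\begin{equation}
\sum_{k\ge0}v_j(k)=2\pi\,2^{-j}+\tfrac12v_j(0)+\tfrac12U_j .
\label{eq:inf}
\end{equation}
The series for $a$ and $U$ converge exponentially. They give $a(1)=0.3275$,
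$a(2)<0.001$, $U(1)=0.1455$, $U_1=0.5824$, $U_2=0.0363$, $U_3=0.0008$,
$\sum_jU_j<0.62$, and
\[
v_1(1)=0.505,\quad v_2(1)=0.522,\quad
\sum_{k\ge1}v_1(k)=0.513,\quad\sum_{k\ge1}v_2(k)=0.557 .
\]
Also $v_j(0)=5.840,\ 2.065,\ 0.730,\ 0.258$ for $j=1,\dots,4$. By
Lemma~1(a) it follows that $0.27<J_*<0.30$ for every $L\ge2$.

The next bound controls the stray field of a partly reversed column. We
write $[w]_-=\max(-w,0)$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $n\ge16$ be any integer, let $y\ne0$ have nearest
image $\rho$, and put $S(y)=2\sum_{k\ge1}[V_n(y,k)]_-$. Then $S(y)<1.21$,
and $S(y)<0.28$ if $|\rho|\ge2$.}

\medskip
\emph{Proof.} The function $[V(\rho,k)]_-$ is unimodal in $k>0$. Its sum is
at most its integral plus its maximum, hence at most
$0.385|\rho|^{-2}+0.203|\rho|^{-3}$.

For the other images $\rho'$ we use the second form in Eq.~(\ref{eq:gauss}).
They contribute $Q(t)=\sum_{\rho'}4t(t\rho'^2-1)e^{-t\rho'^2}$ to the
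Laplacian. As $|\rho'|\ge n/2$, we have $Q\ge0$ for $t\ge4/n^2$. For smaller
$t$, Poisson summation over all images and the inequality
$(u-1)e^{-u}\le e^{-2}$ for the nearest one give
\[
[Q(t)]_-\le4te^{-2}+\frac\pi{tn^2}\sum_{G\in(2\pi/n)\mathbb Z^2}G^2e^{-G^2/4t}.
\]
Since $\sum_{k\ge1}e^{-tk^2}\le\frac12\sqrt{\pi/t}$, these images add to
$S/2$ at most
\[
\int_0^{4/n^2}\frac{[Q(t)]_-}{2t}\,dt\le
\frac1{n^2}\Big(8e^{-2}+2\pi\sum_{l\in\mathbb Z^2\setminus0}e^{-\pi^2l^2/4}\Big)
<\frac{3.5}{n^2}<0.014 .\qquad\square
\]

We now describe the metastable states that will occur. For $0\le N<n^2$
write $N/n^2=\sum_{j=1}^Mb_j2^{-j}$ with $b_j\in\{0,1\}$, and define
\begin{equation}
B(x,N)=\bigcup_{j:\,b_j=1}(x+D_j)\subset T,\qquad
\beta_N=\sum_{j=1}^M(1-2b_j)\,g_j .
\label{eq:B}
\end{equation}
The set $B(x,N)$ has $N$ elements and does not contain $x$. We call it a
\emph{hierarchical set of order $N$} with \emph{pivot} $x$. A set may have
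several pivots. The whole of $T$ is hierarchical of order $n^2$. In a
\emph{hierarchical state} all columns are uniform and the down columns form
a hierarchical set. The order $n^2/2$ gives the checkerboard of columns,
called CAF in Ref.~\cite{SK}. Three properties are needed.

(i) If $y\in x+\Lambda_j$ for all $j$ with $b_j=1$, then $y$ is also a pivot.
Indeed, $D_j$ is invariant under translation by $\Lambda_j$.

(ii) The set $B(x,N)\cup\{x\}$ is hierarchical. If all digits are 1, it is
$T$. Otherwise let $p$ be the last index with $b_p=0$ and take
$x'\in x+D_p$. The cosets with $j>p$ together with $x$ fill
$x+\Lambda_p=x'+D_p$, while $x+D_j=x'+D_j$ for $j<p$. So the set is
$B(x',N+1)$.

(iii) The complement of $B(x,N)$ is $B(x,n^2-1-N)\cup\{x\}$, which is
hierarchical by (ii).

\medskip\noindent
{\bf Lemma 3.} {\it In a hierarchical state of order $N$ the largest force
on an up spin is $\beta_N-c-h$ (if $N<n^2$). It is attained exactly at the
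two ends of the pivot columns. The largest force on a down spin is
$h-\beta_{N-1}-c$ (if $N>0$). The sequence $\beta_N$ is strictly decreasing.}

\medskip
\emph{Proof.} For $y\notin\Lambda_j$ let $\nu_j(y)$ be the number of nearest
neighbors of $y$ in $\Lambda_j$, and put
\[
P_j^z(y)=\sum_{\lambda\in\Lambda_j}\sum_{z'=1}^LV(y-\lambda,z'-z),\qquad
E_j^z(y)=P_j^z(y)-J\nu_j(y)-g_j .
\]
Choose $x_j\in x+D_j$. Starting from the saturated state and reversing the
cosets in Eq.~(\ref{eq:B}), we find for an up spin
\begin{equation}
\phi(y,z)=h+c-\beta_N+\delta(z)+2\sum_{j:\,b_j=1}E_j^z(y-x_j).
\label{eq:field}
\end{equation}
Here we used that the saturated field at the end of a column is
$h+c-\sum_jg_j$, and $\delta(z)$ is the excess of the saturated field at
height $z$ over this value. Thus $\delta(1)=\delta(L)=0$, and for $1<z<L$
\begin{equation}
\delta(z)=J+\sum_{k=1}^{z-1}[a(k)-a(k+L-z)]>J+0.32 .
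\label{eq:delta}
\end{equation}

By Lemma~1(b), $P_j^z$ is a positive superposition of the functions
$\Theta_j$. So it is minimal exactly on $D_j$, where it equals
$\Gamma_j(z)=\sum_{z'}v_j(|z'-z|)$. By Lemma~1(a),
$\Gamma_j(z)\ge\Gamma_j(1)=\gamma_j$. At an end, $\alpha_I>1/2$ gives in
addition
\begin{equation}
P_j^1(y)-\gamma_j\ge\tfrac12\Big[\sum_{\lambda\in\Lambda_j}|y-\lambda|^{-3}-v_j(0)\Big].
\label{eq:half}
\end{equation}
If $y\in D_j$, then $\nu_j=4\delta_{j1}$, and hence $E_j^z\ge E_j^1=0$. If
$y\notin D_j$ and $\nu_j=0$, then $E_j^z>0$. There remain the cases with
$j\ge2$ and $\nu_j>0$.

For $j=2$ we have $\nu_2=2$. The set $D_1$ consists of two cosets of
$\Lambda_2$ related by a rotation, so $P_2^z=\Gamma_1(z)/2$ and
$E_2^z\ge2(J_*-J)>0$. For $j=3$ we have $\nu_3=1$ and likewise
$P_3^z=\Gamma_1(z)/4$. Equation (\ref{eq:half}) then gives
$E_3^z\ge E_3^1\ge\frac12[v_1(0)/4-v_3(0)]-J>0.36-J>0$. For $j\ge4$ we have
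$\nu_j=1$, $E_j^1\ge\frac12[1-v_4(0)]-J>0$, and $E_j^z\ge-J$.

At the ends, therefore, the sum in Eq.~(\ref{eq:field}) is nonnegative. It
vanishes only if $y\in x_j+D_j=x+\Lambda_j$ whenever $b_j=1$, and then $y$
is a pivot by (i). Conversely it vanishes at every pivot, since any pivot
may be taken as $x$. For $1<z<L$ a negative term requires a neighbor of $y$
in $x+D_j\subset x+\Lambda_3$ with $j\ge4$. There is at most one such
neighbor, so the last two terms of Eq.~(\ref{eq:field}) add up to more than
$0.32-J>0$. This proves the statement on up spins. The statement on down
spins follows by reversing all spins and $h$, using (iii) and
$\beta_{n^2-N}=-\beta_{N-1}$.

Finally, choose $x'$ in (ii) at distance $2^{(p-1)/2}$ from $x$. By
Lemma~1(b), reversing column $x$ raises the field at the end of column $x'$
by at least $|x-x'|^{-3}-2J\delta_{p1}$. This field was at least
$h+c-\beta_N$ and becomes $h+c-\beta_{N+1}$. Hence
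\begin{equation}
\beta_N-\beta_{N+1}=2\Big(g_p-\sum_{j=p+1}^Mg_j\Big)\ge0.4\cdot2^{-3(p-1)/2}.
\qquad\square
\label{eq:gap}
\end{equation}

The bound (\ref{eq:J}) cannot be relaxed. At $N=n^2/4$ and $J>J_*$, a
nearest neighbor of a down column feels a larger force than the pivots.

\section{EXACT SOLUTION OF HYSTERESIS}

The system starts from saturation, and $h$ runs through an arbitrary
sequence of values. After each change of $h$, a spin with the largest force
is flipped repeatedly, as long as this force exceeds a threshold $f\ge0$.
Ties are resolved arbitrarily. The case $f=0$ is steepest descent of $H$,
and $f>0$ corresponds to the threshold studied in Ref.~\cite{SK}.

Let $R_N$, $0\le N<n^2$, be independent switches, initially equal to the
saturated spin value. The switch $R_N$ is set to $-1$ when $h<\beta_N-c-f$,
to $+1$ when $h>\beta_N+c+f$, and keeps its value otherwise.

\medskip\noindent
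{\bf Theorem 1.} {\it Let $L\ge2$, $n=2^K\ge16$ and $0\le J<J_*$. For every
field history and every resolution of ties, each relaxed state is
hierarchical. Columns reverse one at a time, spin by spin from one face to
the other, and no spin flips against the last change of the field. Moreover,
\begin{equation}
m=\frac1{n^2}\sum_{N=0}^{n^2-1}R_N .
\label{eq:preisach}
\end{equation}
In particular, the major loop has area $4(c+f)$.}

\medskip
\emph{Proof.} Consider a hierarchical state of order $N$ with
$F_0=\beta_N-c-h>f$. By Lemma~3 all down spins have negative force, and the
first flip occurs at an end of a pivot column $x$, say at $(x,1)$. Suppose
that exactly the spins $(x,1),\dots,(x,z)$ have flipped, with $1\le z<L$. We
show that $(x,z+1)$ is the unique spin with the largest force and that this
force exceeds $F_0$.

A layer at distance $k$ produces on column $x$ the dipolar field $\psi(k)$
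if its own spin in column $x$ is up, and $-\chi(k)$ if that spin is down. By
Eq.~(\ref{eq:v}),
\begin{equation}
\psi(k)=a(k)+2\sum_{j:\,b_j=1}v_j(k),\qquad
\chi(k)=a(k)+2\sum_{j:\,b_j=0}v_j(k).
\end{equation}
Both functions are positive and strictly decreasing, by Lemma~1(a).
Comparison with the initial field at $(x,1)$ gives
\begin{equation}
F(x,z+1)\ge F_0+J+\sum_{k=1}^z\chi(k)+\sum_{k=L-z}^{L-1}\psi(k)>F_0+\chi(1).
\label{eq:tip}
\end{equation}
There are four kinds of competing spins.

\emph{Spins further along column $x$.} For $1\le p\le L-z-1$,
\begin{align*}
\phi(x,z+1+p)-\phi(x,z+1)\ge{}&\sum_{k=1}^z[\chi(k)-\chi(k+p)]\\
&+\sum_{k=1}^p[\psi(k)-\psi(k+L-z-1-p)]>0 .
\end{align*}
Their forces are therefore smaller.

\emph{Reversed spins of column $x$.} Each had a negative field when it
flipped. The later flips lower this field further, because $V_n(0,k)<0$ and
$J\ge0$. Their forces are negative.

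\emph{Up spins $(y,z')$ in other columns.} Their forces were initially at
most $F_0$. Their dipolar field has changed by $2\sum_{k\in I}V_n(y-x,k)$,
where $I=\{z'-z,\dots,z'-1\}$. If $z'\le z$, then $0\in I$ and the change is
positive by Lemma~1(b). The force can then grow only through exchange, by
$2J<0.6$, and only if $y$ is a nearest neighbor of $x$. If $z'>z$, the
exchange field is unchanged and the force grows by at most $S(y-x)$.

For $|y-x|\ge2$ the growth is thus below $0.28<a(1)\le\chi(1)$. For
$|y-x|=1$ or $\sqrt2$ it is below $1.21$. In these two cases $y\in x+D_j$
with $j=1$ or $2$. Since column $y$ is up, $b_j=0$, and hence
$\chi(1)\ge a(1)+2v_j(1)>1.32$. In every case the force is smaller than that
in Eq.~(\ref{eq:tip}).

\emph{Down spins in other columns.} We compare with the state in which
column $x$ is fully reversed. It is hierarchical of order $N+1$, so the
forces on its down spins are at most $h-\beta_N-c<-2c<-3.9$. Turning
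$(x,z+1),\dots,(x,L)$ up again raises these forces by less than $1.21$, by
the argument just given. They remain negative.

By induction on $z$ the whole column reverses before any other spin moves,
and a hierarchical state of order $N+1$ results. By spin reversal symmetry
and (iii), a state with $h-\beta_{N-1}-c>f$ passes in the same way to order
$N-1$. If neither inequality holds, the state is relaxed by Lemma~3.

Thus $N$ increases while $h<\beta_N-c-f$ and decreases while
$h>\beta_{N-1}+c+f$. Since $\beta_N$ is decreasing, the switches in the
state $-1$ always form an initial segment $R_0,\dots,R_{N-1}$, whose length
obeys the same rule. This proves Eq.~(\ref{eq:preisach}). Each switch
contributes the area $4(c+f)/n^2$. $\square$

\medskip
The ties between pivots are branching points of the microscopic evolution,
but they have no effect on $m$. The magnetization has exact return point
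memory, and internal loops between the same two fields are congruent. A
threshold shifts each branch rigidly outward by $f$. From now on we set
$f=0$.

Next we take the thermodynamic limit. The function $z^3a(z)$ is bounded and
tends to 2 as $z\to0$. By dominated convergence $c\to2\zeta(3)+J$ as
$n,L\to\infty$ in any manner. The loop area therefore tends to
\begin{equation}
A=8\zeta(3)+4J=9.616+4J .
\label{eq:area}
\end{equation}
The $\gamma_j$ increase with $L$ to the summable values (\ref{eq:inf}). So
the distribution of the $\beta_N$ tends to that of
\begin{equation}
X=\sum_{j\ge1}\epsilon_jg_j,\qquad
g_j=\frac{2\pi}{2^j}+\frac{(2^{3/2}-1)Z}{2\cdot2^{3j/2}}+\frac{U_j}2-4J\delta_{j1},
\label{eq:X}
\end{equation}
where the $\epsilon_j=\pm1$ are independent and unbiased. The descending
and ascending branches are
\begin{equation}
m_\downarrow(h)=2\,{\rm Prob}(X\le h+c)-1,\qquad
m_\uparrow(h)=2\,{\rm Prob}(X\le h-c)-1 .
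\label{eq:branches}
\end{equation}

The bound (\ref{eq:gap}) is uniform in $n$ and $L$, so $X$ is supported on a
Cantor set and has no atoms. The descending branch passes through the points
$h=\sum_j\epsilon_jg_j-c$, $m=\sum_j\epsilon_j2^{-j}$. It has a plateau of
width $2(g_p-\sum_{j>p}g_j)$ wherever $(1-m)/2$ is an odd multiple of
$2^{-p}$. The Cantor set has length $\lim_p2^{p+1}\sum_{j>p}g_j=4\pi$, so
the devil's staircase is incomplete. If instead $n\to\infty$ at fixed $L$,
then $\gamma_j\le Lv_j(0)$, the length is zero, and the staircase is
complete.

For $J=0$, Eq.~(\ref{eq:X}) gives $g_1=6.3527$, $g_2=2.6213$, $g_3=1.1508$
and $\sum_jg_j=11.1097$, while $c=2.4041$. On the descending branch the
reversal begins at $h=8.706$ and ends at $h=-13.514$. The remanent
magnetization is $0.108$. The magnetization vanishes on the CAF plateau
$-4.000<h<-0.808$.

Finally we turn to the bulk of a spherical sample. As in the treatment of
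Luttinger and Tisza \cite{LT}, the configuration is now periodic in all
three directions. The cell $n\times n\times L$ is repeated throughout a
large ellipsoid with demagnetizing factor $\eta\in[0,1]$, where $\eta=1/3$
for the sphere. The interaction $V_n$ is replaced by the plane by plane sum
with the usual shape correction \cite{smith},
\begin{equation}
\widetilde V(y,k)=\sum_{l\in\mathbb Z}V_n(y,k+lL)-\frac{4\pi(1-\eta)}{n^2L}.
\end{equation}
The couplings $u(k)=-\widetilde V(0,k)$ within a column are positive, and
$u(1)=u(L-1)>1.99$. Put $\tilde c=2J+\sum_{k=1}^{L-1}u(k)$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $n\ge16$ be any integer, $L\ge3$, and
$0\le J<(U_1-2U_2)/4=0.127\ldots$ Then columns reverse completely, one at a
time, and without back flips. The major loop has area $4\tilde c$, which
tends to $16\zeta(3)+8J$ as $n,L\to\infty$. If $n$ is a power of two,
Eq.~(\ref{eq:preisach}) holds with $\tilde c$ in place of $c$ and with
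$g_j=4\pi\eta\,2^{-j}+U_j-4J\delta_{j1}$.}

\medskip
\emph{Proof.} The limit that led to Eq.~(\ref{eq:inf}) gives
$\sum_kV_n(y,k)=\sum_{\rho\in y+n\mathbb Z^2}U(\rho)+4\pi/n^2$. For uniform
columns with spins $s(y)$, every site of column $y$ therefore has the field
$h+\tilde c\,s(y)-Y(y)$, where
\[
Y(y)=\sum_{y'\ne y}W(y-y')s(y'),\qquad
W(y)=\sum_{\rho\in y+n\mathbb Z^2}U(\rho)+\frac{4\pi\eta}{n^2}-J\delta_{|y|,1}>0 .
\]
We have $|Y(y)-4\pi\eta m|<0.62+4\pi/n^2<0.67$.

Let the first flip occur in an up column $x$, with force
$F_0=Y(x)-\tilde c-h>0$. Suppose that a nonempty proper subset of this
column has reversed. Then one of its up spins is adjacent to a reversed spin
and has force above $F_0+3.98+2J$. By Lemma~2 and $V_n(y,0)>0$, the force on
an up spin in another column has grown by at most
$2\times1.21+8\pi/n^2+2J<2.52+2J$. The reversed spins of column $x$ are
stable as before.

For the other down spins we again compare with the fully reversed column.
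Its reversal changes $4\pi\eta m$ by less than $0.1$, so their forces in that
state are below $2\times0.67+0.1-2\tilde c$. In the intermediate state they
are larger by less than $2.52+2J$, and so still negative, since
$\tilde c>3.98+2J$. Hence column $x$ is completed before any other spin
moves. Reversals of down columns are symmetric.

As $W>0$, each completed reversal lowers the forces on the remaining up
columns. On the descending branch the $i$th column therefore switches at
$h=Y_i-\tilde c$, where $Y_i$ is its value of $Y$ at that moment. Each pair
of columns enters $\sum_iY_i$ twice with opposite signs, so this sum is
zero. The mean switching field is $-\tilde c$ on the descending branch, and
likewise $+\tilde c$ on the ascending one. The area is thus $4\tilde c$.
Dominated convergence gives $\tilde c\to4\zeta(3)+2J$.

If $n$ is a power of two, Eq.~(\ref{eq:field}) holds with the new constants,
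$\delta=0$, and
\[
E_j(y)=\sum_{\lambda\in\Lambda_j}U(y-\lambda)-U_j-J[\nu_j(y)-4\delta_{j1}].
\]
This vanishes on $D_j$ and is positive elsewhere. For $\nu_j=0$ positivity
follows from $\alpha_{\mathbb Z}>0$. For $\nu_j>0$ we have
$E_2=U_1/2-U_2-2J>0$, and $E_j\ge U(1)-U_3-J>0$ if $j\ge3$. So the pivots
are again the columns with the largest force, and $\beta_N$ decreases because
$W>0$. The last paragraph of the proof of Theorem~1 now applies. $\square$

\medskip
The upper limit $0.127$ is the value at which the energies of the columnar
and layered antiferromagnets cross \cite{SK}.

\section{CONCLUSIONS}

Under steepest descent the dipolar Ising model on the simple cubic lattice
has a hysteresis that survives the thermodynamic limit, even without
exchange, disorder or a flipping threshold. For lateral periods $2^K$ it is
exactly a Preisach model. The switches have a common width, fixed by the
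interactions within a column, and their centers are the signed sums
(\ref{eq:B}), fixed by the interactions between columns. This determines the
magnetization for every field history and provides, in these geometries, the
link between microscopic and phenomenological descriptions sought in
Ref.~\cite{SK}. The limiting loop area of a bulk cell does not depend on the
demagnetizing factor. Free faces halve it, because a reversal can then start
at a spin that is held by only half a column.

Several cases remain open. Our proofs do not cover the open sphere, slabs
with other lateral periods, or larger exchange couplings such as the values
$J\ge0.5$ simulated in Ref.~\cite{SK}. Nor do they cover the uniformly
random choice among unstable spins. Spins beside a moving wall can be
unstable for a short time, although less so than the spin at the wall, and a
random rule may select them. We do not claim that the loops found here
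persist under that rule.

\end{document}
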